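\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Entropy numbers of arbitrary diagonal operators between vector-valued sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All entropy numbers of an arbitrary direct sum of operators, acting between vector-valued quasi-Banach sequence lattices, are determined in terms of the entropy numbers of the summands. The constants depend only on the triangle inequalities of the spaces, and there is no loss in the index. Explicit formulae follow for sums from $\ell_p$ to $\ell_q$, $0<p,q\leq\infty$. These complete the vector-valued Sch\"{u}tt theorem of Edmunds and Netrusov, and cover scalar diagonal operators with no regularity assumption on the diagonal.
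\end{abstract}

\section{Introduction}

Wavelet and atomic decompositions turn many embeddings of function spaces into maps of the form
\[
Tx=(T_1x_1,\dots,T_mx_m),\qquad T_i:X_i\to Y_i,
\]
and it is natural to ask how the entropy numbers of $T$ can be read off from those of the blocks $T_i$. The model result is the theorem of Sch\"{u}tt \cite{Sch} on the embedding of $\ell_p^m$ in $\ell_q^m$, in which every block is the identity of the scalar field. Edmunds and Netrusov \cite{EN3} found the order of $e_n(T:\ell_p^m(X)\to\ell_q^m(Y))$ when $p<q$, all blocks are equal to one operator $T_0$, and $n\leq m\leq2^n$. They also gave estimates for $n>m$ and for unequal blocks (see Theorem \ref{EN} below), but these do not match in general. For $n>m$ the upper and lower bounds involve the entropy numbers of $T_0$ at different multiples of $n/m$, so that their ratio can grow exponentially with $n/m$. For unequal blocks the lower bound involves only the norms $\|T_i\|$, and these are subject to a restriction.

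Here we determine the order of $e_n(T)$ for all $m$ and $n$ and for arbitrary bounded blocks, with $\ell_p^m$ and $\ell_q^m$ replaced by arbitrary quasi-Banach sequence lattices $E$ and $F$. No symmetry or convexity is assumed. Theorem \ref{main} states that
\[
e_n(T)\asymp\min_{k+l=n+1}\bigl(A(k)+B(l)\bigr),
\]
where $A(k)$ measures the error made in selecting the significant blocks of a vector, and $B(l)$ that made in sharing $l-1$ bits among the blocks. For Banach spaces the constants are absolute. The quantity $A(k)$ is defined by an extremal problem for families of sets; for symmetric lattices we solve this problem by one explicit family (Theorem \ref{sym}). For $E=\ell_p^m$ and $F=\ell_q^m$ both terms are evaluated for all $p$ and $q$ (Theorem \ref{pq}). In the case of equal blocks it turns out that the gap in \cite{EN3} cannot be closed by any choice of the constants there: an expression of a different form is needed (Corollary \ref{equal}).

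As in \cite{EN3}, the arguments are combinatorial. The lower estimate rests on the observation that errors of the size of the local entropy of $T$ can be absorbed by changing the radius by a constant factor. For this we add separated sets at different scales, a device taken from Artstein, Milman and Szarek \cite[Section 4]{AMS}. It also shows that the entropy numbers of any operator are equivalent to a log-convex sequence. We further use a weak form of Frankl's bound for $3$-wise intersecting families \cite{Fr}, and a version for lattices of the covering by boxes in \cite[Lemma 2.2]{EN3}. Proofs of all these facts are included.

The closest later work is that of Mayer and Ullrich \cite{MU}, who elaborate the results of \cite{EN3}, include the case $p=q$, and apply them to mixed-norm spaces; their general estimate for $n>m$ has the same gap in the index. Other estimates for vector-valued sequence spaces are in \cite{KS}, \cite{EN2} and \cite{Liu}. For the identity between symmetric spaces see \cite{Sch}, \cite{EN1}, \cite{Kae} and \cite{PSV}. The entropy numbers of a scalar diagonal operator from $\ell_p$ to $\ell_q$ are known for every diagonal when $p=q$ \cite{GKS}. For $p\neq q$ the sharp results of K\"{u}hn \cite{K1}, \cite{K2} and Fischer \cite{Fi} impose conditions on the diagonal, as do those of \cite{KN} for Orlicz spaces. Corollary \ref{diag} needs no such conditions.

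\section{Preliminaries}

\subsection{Background}

Logarithms are to base $2$, $[x]$ and $\lceil x\rceil$ are the lower and upper integer parts of $x$, and $\sharp I$ is the cardinality of $I$. For $I\subset\{1,\dots,m\}$ the complement is $I^c$ and the characteristic function is $\chi_I$. Products and inequalities in $\mathbb{R}^m$ are taken coordinatewise. Spaces are real; complex spaces are covered by restricting the scalars. The closed unit ball of $X$ is $B_X$. If $S:X\to Y$ is a bounded linear map, $e_n(S)$ is the infimum of the $t>0$ for which $2^{n-1}$ balls of radius $t$ in $Y$ cover $S(B_X)$.

Fix $r\in(0,1]$. An $r$-norm is a quasi-norm with $\|x+y\|^r\leq\|x\|^r+\|y\|^r$; by the Aoki--Rolewicz theorem every quasi-norm is equivalent to an $r$-norm for some $r$. By a \emph{lattice} $E$ we mean $\mathbb{R}^m$ with an $r$-norm such that $|a|\leq|a'|$ implies $\|a\|_E\leq\|a'\|_E$. It is \emph{symmetric} if its quasi-norm is invariant under permutations of the coordinates. We put $B_E^+=\{a\in B_E:a\geq0\}$. Given $r$-Banach spaces $X_1,\dots,X_m$, the space $E(X_i)$ is their product with the quasi-norm $\|(\|x_i\|_{X_i})_{i=1}^m\|_E$.

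From now on $E,F$ are lattices, $T_i:X_i\to Y_i$ are bounded linear maps between $r$-Banach spaces, and
\[
T:E(X_i)\to F(Y_i),\quad Tx=(T_ix_i)_{i=1}^m,\qquad\sigma=(\sigma_i)_{i=1}^m,\quad\sigma_i=\|T_i\|.
\]
The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $r$, and on $p,q$ where these occur, unless something else is said.

Put $\kappa=4^{1/r}$. All the spaces above, including $E(X_i)$ and $F(Y_i)$, satisfy
\begin{equation}
\|x+y\|\leq\kappa\max(\|x\|,\|y\|),\label{tri}
\end{equation}
and in $F$ the same bound holds for sums of four terms. Thus a ball of radius $t$ has diameter at most $\kappa t$. A set is \emph{$t$-separated} if the distances between its distinct points exceed $t$. Let $H(S,t)$ be the supremum of $\log\sharp P$ over the finite $t$-separated sets $P\subset S(B_X)$. As a maximal $t$-separated set is a $t$-net,
\begin{equation}
H(S,t)\leq n-1\ \Rightarrow\ e_n(S)\leq t,\qquad e_n(S)<t\ \Rightarrow\ H(S,\kappa t)\leq n-1.\label{pack}
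\end{equation}
The \emph{local entropy} $d(S,t)$ is the supremum of $\log\sharp Q$ over the finite sets $Q\subset S(B_X)$ in which all distances between distinct points lie in $(t/\kappa,\kappa t]$. Both $H$ and $d$ may be infinite.

For comparison we state the results of \cite[Section 3]{EN3}. They are not used in our proofs.

\begin{theorem}
\label{EN}Let $E=\ell_p^m$, $F=\ell_q^m$, $0<p<q\leq\infty$ and $\alpha=1/p-1/q$. Suppose that $T_i=T_0$ for all $i$, and put $D(a,n)=\max_{a\leq k\leq n}(k/n)^\alpha e_k(T_0)$. Then
\[
e_n(T)\asymp\max\left\{\|T_0\|\left(\frac{\log(2m/n)}{n}\right)^\alpha,\ D(1,n)\right\}\qquad(2\leq n\leq m\leq2^n),
\]
and there are absolute constants $c_3,c_4$ such that
\begin{equation}
D(c_3n/m,n)\lesssim e_n(T)\lesssim D(c_4n/m,n)\qquad(n\geq m).\label{gap}
\end{equation}
\end{theorem}

For unequal blocks with $\sigma_1\geq\dots\geq\sigma_m$, $\sigma_1\leq2\sigma_n$ and $2n\leq m\leq2^n$, the same paper gives the lower bound $\max_{n\leq j\leq m}\sigma_j(\log(2j/n)/n)^\alpha$, and an upper bound with the additional term $\max_i\max_{k\leq n}(k/n)^\alpha e_k(T_i)$.

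\subsection{Preparatory results}

In the first two lemmas $S:X\to Y$ is any bounded linear map between spaces satisfying (\ref{tri}). Both use the following remark. Let $P,Q\subset S(B_X)$ be finite, let $P$ be $t$-separated, and let $Q$ be $u$-separated and of diameter at most $t/\kappa$, where $u\leq t/\kappa$. Then
\begin{equation}
\kappa^{-1}(P+Q)\subset S(B_X)\text{ is }(u/\kappa)\text{-separated and has }\sharp P\cdot\sharp Q\text{ points.}\label{sum}
\end{equation}
Indeed, by (\ref{tri}), $\|x\|>t$ and $\|y\|\leq t/\kappa$ imply $\|x+y\|>t/\kappa$.

\begin{lemma}
\label{local}(i) The function $d(S,\cdot)$ is non-increasing, takes values in $\{0\}\cup[1,\infty]$ and vanishes for large arguments. If $d(S,t)=0$, then $\|S\|\leq t$.

\noindent(ii) Let $d(S,t)<\infty$ and $j\in\mathbb{N}$. Every subset of $S(B_X)$ of diameter at most $\kappa^jt$ is a union of at most $2^h$ sets of diameter at most $t$, where $h=\sum_{s=0}^{j-1}d(S,\kappa^st)$.

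\noindent(iii) $H(S,\kappa^{-4N}t)\geq H(S,t)+Nd(S,t)$ for all $N\in\mathbb{N}$.
\end{lemma}

\begin{proof}
Monotonicity holds because $\lambda S(B_X)\subset S(B_X)$ for $0\leq\lambda\leq1$. If $\|S\|>t$, then $S(B_X)$ contains $0$ and a point of quasi-norm $t$, so $d(S,t)\geq1$. The rest of (i) is clear. In a subset of $S(B_X)$ of diameter at most $\kappa t$, a maximal $(t/\kappa)$-separated set has at most $2^{d(S,t)}$ points. The balls of radius $t/\kappa$ about them cover the subset and have diameter at most $t$. This is (ii) for $j=1$, and iteration gives the general case. Finally, if $Q$ is as in the definition of $d(S,t)$, then (\ref{sum}) applies to $\kappa^{-2}Q$ with $u=t/\kappa^3$. This proves (iii) for $N=1$; now iterate and use (i).
\end{proof}

\begin{lemma}
\label{convex}Let $S\neq0$. There is a convex non-increasing function $f$ on $[1,\infty)$, affine between consecutive integers, such that
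\[
2^{f(n)}\leq e_n(S)\leq\kappa^42^{f(n)}\qquad(n\in\mathbb{N}).
\]
Moreover, $e_1(S)\asymp\|S\|$ and $e_{n+1}(S)\asymp e_n(S)$.
\end{lemma}

\begin{proof}
Write $e_n=e_n(S)$. The triples $0,Sx,-Sx$ show that $\|S\|/\kappa\leq e_2\leq e_1\leq\|S\|$. We claim that
\begin{equation}
e_n^2\leq\kappa^4e_{n-j}e_{n+j}\qquad(1\leq j<n).\label{mid}
\end{equation}
Let $0<t<e_n$ and $\rho>e_{n-j}$. By (\ref{pack}) there is a finite $t$-separated set $P\subset S(B_X)$ with $\sharp P>2^{n-1}$. Some ball of radius $\rho$ contains a subset $Q$ of $P$ with $\sharp Q>2^j$. Put $\delta=t/(\kappa^2\rho)\leq\kappa^{-2}$ and apply (\ref{sum}) to $P$ and $\delta Q$. We obtain $H(S,\delta t/\kappa)>n+j-1$, so $e_{n+j}\geq\delta t/\kappa^2=t^2/(\kappa^4\rho)$. This proves (\ref{mid}); in particular all $e_n$ are positive.

The passage from (\ref{mid}) to convexity is standard (compare \cite{NN}). Given positive integers $a<b$, subtract from $\log e_n$ the affine function that agrees with it at $a$ and $b$. If the difference attains its maximum $M$ over $a\leq n\leq b$ at an interior point $n$, then (\ref{mid}) with $j=\min(n-a,b-n)$ gives $2M\leq M+4\log\kappa$. Thus $\log e_n$ exceeds no chord by more than $4\log\kappa$. We may therefore take for $f$ the greatest convex minorant of $(\log e_n)$, interpolated linearly. It is bounded above, hence non-increasing, and $f(n)-f(n+1)\leq f(1)-f(2)\leq5\log\kappa$.
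\end{proof}

The next lemma is the consequence of Frankl's theorem \cite{Fr} that we need.

\begin{lemma}
\label{frankl}If $\mathcal{A}\subset\{0,1\}^N$ and $\sharp\mathcal{A}\geq2^{N-h}$, then there are $y^0,\dots,y^3\in\mathcal{A}$, not necessarily distinct, such that the number of coordinates in which all four agree is at most $3h/2$.
\end{lemma}

\begin{proof}
After reflections we may suppose that $y^0=(1,\dots,1)\in\mathcal{A}$. It is then enough to prove the following: if $\mathcal{A}_1,\mathcal{A}_2,\mathcal{A}_3\subset\{0,1\}^N$, $t\in\mathbb{N}_0$, and any three points, one from each set, have at least $t$ ones in common, then the product of the densities of the sets is at most $4^{-t}$.

This is trivial if $t=0$ or $N=0$, and we use induction on $N$. Let $u_i$ and $v_i$ be the densities in $\{0,1\}^{N-1}$ of the sections of $\mathcal{A}_i$ with last coordinate $1$ and $0$ respectively. The quantity to be estimated, $\prod_i(u_i+v_i)/2$, is the mean of eight products. By the inductive hypothesis those containing some $v_i$ are at most $4^{-t}$, and $u_1u_2u_3=4^{-t}\lambda$ with $\lambda\leq4$. If $\lambda\leq1$ we are done. Otherwise $v_i\leq u_i/\lambda$ for each $i$, so the mean is at most $4^{-t}(\lambda+1)^3/(8\lambda^2)$. It remains to note that
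\[
(\lambda+1)^3-8\lambda^2=(\lambda-1)(\lambda^2-4\lambda-1)\leq0\qquad(1\leq\lambda\leq4).
\]
\end{proof}

To cover the ball of a lattice by boxes we start from a box of maximal volume, as in Lozanovskii's factorisation \cite{Loz}.

\begin{lemma}
\label{boxes}For every $\eta>0$ there is $C=C(r,\eta)$ with the following property. For each $I\subset\{1,\dots,m\}$ there is $\Gamma\subset CB_E^+$ with $\sharp\Gamma\leq2^{\eta\sharp I}$ such that every $a\in B_E^+$ satisfies $a\chi_I\leq a'$ for some $a'\in\Gamma$.
\end{lemma}

\begin{proof}
We may suppose that $u=\sharp I>0$. Choose $\theta\in(0,1)$ and then $N\in\mathbb{N}$ so that $\theta^{-1/N}(1-\theta)^{-1}\leq2^\eta$. Let $z$ maximise $\prod_{i\in I}z_i$ among the vectors of $B_E^+$ supported in $I$. Given $a\in B_E^+$, put $v=\max(a\chi_I,z)$. As $\|v\|_E\leq\kappa$, we have $\prod_{i\in I}(v_i/z_i)\leq\kappa^u$. Hence the non-negative integers $s_i=[N^{-1}\log_\kappa(v_i/z_i)]$, $i\in I$, have sum at most $u/N$. Put $a_i'=\kappa^{N(s_i+1)}z_i$ on $I$ and $a_i'=0$ elsewhere. Then $v\leq a'\leq\kappa^Nv$, so $\|a'\|_E\leq\kappa^{N+1}$. The number of possible $a'$ is at most
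\[
\theta^{-u/N}\sum_{s\in\mathbb{N}_0^I}\theta^{\sum_is_i}=\theta^{-u/N}(1-\theta)^{-u}\leq2^{\eta u}.
\]
\end{proof}

The last two lemmas contain the core of the lower estimate.

\begin{lemma}
\label{key}Let $\varepsilon>0$, suppose that $d=d(T,\varepsilon)<\infty$, and put $\rho=\kappa^5\varepsilon$. For every $a\in B_E^+$ there are $G\subset\{1,\dots,m\}$ and $n_1,\dots,n_m\in\mathbb{N}$ such that
\begin{gather}
\sharp G\leq16d,\qquad\|\sigma a\chi_{G^c}\|_F\leq\rho,\label{supp}\\
\sum_i(n_i-1)\leq H(T,\varepsilon)+56d,\qquad\|(a_ie_{n_i}(T_i))_i\|_F\leq\rho.\label{bits}
\end{gather}
\end{lemma}

\begin{proof}
Put $S_i=a_iT_i$ and $K_i=S_i(B_{X_i})$, so that $\prod_iK_i\subset T(B_{E(X_i)})$. Fix an integer $R>16d$ and let $\delta_i(t)=[\min(d(S_i,t),R)]$. Among the vectors $w$ with $\|w\|_F\leq\rho$ whose coordinates are integer powers of $\kappa$, choose one that minimises
\[
\Pi(w)=\sum_{i=1}^m\sum_{s=0}^\infty\delta_i(\kappa^sw_i).
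\]
This is possible since $\Pi$ takes values in $\mathbb{N}_0$.

\emph{Step 1.} Let $D_i=\delta_i(w_i/\kappa)$ and choose $Q_i\subset K_i$ with $2^{D_i}$ points whose mutual distances lie in $(w_i/\kappa^2,w_i]$. The set $\prod_iQ_i$ has diameter at most $\rho$. By Lemma \ref{local} it has a subset of density at least $2^{-5d}$ and diameter at most $\varepsilon$. Identify each $Q_i$ with $\{0,1\}^{D_i}$, and let $y^0,\dots,y^3$ be the points of this subset given by Lemma \ref{frankl}. Let $I=\{i:y_i^0=y_i^1=y_i^2=y_i^3\}$. For $i\notin I$ we have $w_i\leq\kappa^2\sum_{s=1}^3\|y_i^s-y_i^0\|$. Consequently
\begin{equation}
\sum_{i\in I}D_i\leq8d,\qquad\|w\chi_{I^c}\|_F\leq\kappa^3\varepsilon.\label{step1}
\end{equation}

\emph{Step 2.} Let $j\in\mathbb{N}_0^m$ have support $J$. We claim that
\begin{equation}
\|(\kappa^{j_i}w_i)_i\,\chi_J\|_F\leq\kappa^4\varepsilon\quad\Rightarrow\quad\sum_{i\in J}\sum_{s=0}^{j_i-1}\delta_i(\kappa^sw_i)\leq8d.\label{step2}
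\end{equation}
Let $w_i'$ be $\kappa^{j_i}w_i$ on $J$, $w_i/\kappa$ on $I\setminus J$, and $w_i$ elsewhere. Each of these three parts of $w'$ has quasi-norm at most $\rho/\kappa$, so $\|w'\|_F\leq\rho$. By minimality,
\[
0\leq\Pi(w')-\Pi(w)=\sum_{i\in I\setminus J}D_i-\sum_{i\in J}\sum_{s=0}^{j_i-1}\delta_i(\kappa^sw_i),
\]
and the claim follows from (\ref{step1}).

By (\ref{step1}) we may take $j=\chi_{I^c}$ in (\ref{step2}). Since also $\delta_i(w_i)\leq D_i$, we find that $\sum_i\delta_i(w_i)\leq16d<R$. Hence
\begin{equation}
d(S_i,t)\leq2\delta_i(t)\qquad(t\geq w_i).\label{trunc}
\end{equation}
Let $G=\{i:\delta_i(w_i)\geq1\}$. Then $\sharp G\leq16d$, and $a_i\sigma_i\leq w_i$ for $i\notin G$ by Lemma \ref{local} (i). This proves (\ref{supp}).

\emph{Step 3.} Let $P_i\subset K_i$ be finite, non-empty and $w_i$-separated, and put $P=\prod_iP_i$. Fix $z\in P$. We count the $y\in P$ with $\|y-z\|\leq\varepsilon$. For such $y$ put $j_i=0$ if $y_i=z_i$, and otherwise define the integer $j_i\geq2$ by
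\[
\kappa^{j_i-2}w_i<\|y_i-z_i\|\leq\kappa^{j_i-1}w_i.
\]
The vector $j$ satisfies the hypothesis of (\ref{step2}). If $j_i>0$, the pair $\{y_i,z_i\}$ shows that $\delta_i(\kappa^{j_i-1}w_i)\geq1$. So every term of the double sum in (\ref{step2}) is at least $1$. It follows that $j$ is supported in $G$ and $\sum_ij_i\leq8d$, which leaves at most $2^{\sharp G+8d}\leq2^{24d}$ possibilities for $j$.

For a given $j$, the possible $y_i$ with $j_i>0$ form a $w_i$-separated set of diameter at most $\kappa^{j_i}w_i$. By Lemma \ref{local} (ii), (\ref{trunc}) and (\ref{step2}), at most $2^{16d}$ points $y$ correspond to $j$. Thus at most $2^{40d}$ points of $P$ lie within $\varepsilon$ of $z$. Letting $z$ run through a maximal $\varepsilon$-separated subset of $P$ gives $\log\sharp P\leq H(T,\varepsilon)+40d$, and so
\[
\sum_iH(S_i,w_i)\leq H(T,\varepsilon)+40d.
\]
Put $n_i=1+\lceil H(S_i,w_i)\rceil$ for $i\in G$ and $n_i=1$ otherwise. Then $a_ie_{n_i}(T_i)\leq w_i$ for all $i$, and (\ref{bits}) follows.
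\end{proof}

We must also bound the number of sets $G$ that are needed. Let $K=\{\sigma a:a\in B_E^+\}\subset F$, and for $u\geq0$, $t>0$ put
\[
\gamma(u,t)=\inf_\mu\ \max_{\sharp I\leq u}\ \mu\{y\in K:\|y\chi_{I^c}\|_F\leq t\},
\]
where $\mu$ runs over the finitely supported probability measures on $K$.

\begin{lemma}
\label{family}(i) $\gamma(u,\kappa t)^2\geq\gamma(u,t)$.

\noindent(ii) Let $\varepsilon,d,\rho$ be as in Lemma \ref{key}. There is a family $\mathcal{F}$ of at most $2^{52d}$ sets, each with at most $16d$ elements, such that every $y\in K$ satisfies $\|y\chi_{I^c}\|_F\leq\kappa^4\rho$ for some $I\in\mathcal{F}$.
\end{lemma}

\begin{proof}
(i) Let $y,y'$ be independent with law $\mu$. Since $(y+y')/\kappa\in K$, there is $I$ with $\sharp I\leq u$ such that $\|(y+y')\chi_{I^c}\|_F\leq\kappa t$ with probability at least $\gamma(u,t)$. As $y,y'\geq0$, this event implies the same inequality for each of $y$ and $y'$.

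(ii) Write $\gamma(t)=\gamma(16d,t)$. For each $y\in K$ fix a set $G(y)$ as in (\ref{supp}). There are only $2^m$ subsets of $\{1,\dots,m\}$, so $\gamma(t)\geq2^{-m}>0$ for $t\geq\rho$. We first show that
\begin{equation}
\gamma(\kappa^2\rho)\geq2^{-36d}\gamma(\kappa^3\rho).\label{down}
\end{equation}
Choose $x_i\in B_{X_i}$ with $\|T_ix_i\|=\sigma_i/\kappa$. The map $\sigma a\mapsto(a_iT_ix_i)_i$ takes $K$ into $T(B_{E(X_i)})$ and divides all distances by $\kappa$. Since $\rho/\kappa\geq\varepsilon$, Lemma \ref{local} shows that every subset of $K$ of diameter at most $\kappa^4\rho$ is a union of at most $2^{4d}$ sets of diameter at most $\rho$.

Given $\mu$, choose $I$ with $\sharp I\leq16d$ such that $\Omega=\{y\in K:\|y\chi_{I^c}\|_F\leq\kappa^3\rho\}$ has measure at least $\gamma(\kappa^3\rho)$. The vectors $y\chi_{I^c}$ belong to $K$. Hence there is $\Omega'\subset\Omega$ with $\mu(\Omega')\geq2^{-4d}\mu(\Omega)$ on which these vectors differ by at most $\rho$. Fix $z\in\Omega'$ and put $J=I\cup G(z)$. For $y\in\Omega'$,
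\[
y\chi_{(J\cap G(y))^c}\leq|y-z|\chi_{I^c}+z\chi_{G(z)^c}+y\chi_{G(y)^c},
\]
and the right-hand side has quasi-norm at most $\kappa^2\rho$. The set $J\cap G(y)$ has at most $16d$ elements and takes at most $2^{32d}$ values. Selecting the most likely value proves (\ref{down}).

By (i) and (\ref{down}), $\gamma(\kappa^3\rho)^2\geq2^{-36d}\gamma(\kappa^3\rho)$. Therefore $\gamma(\kappa^3\rho)\geq2^{-36d}$.

Now let $y^1,\dots,y^N\in K$ satisfy $\|y^t\chi_{G(y^s)^c}\|_F>\kappa^4\rho$ whenever $s<t$. Using the uniform measure on these points, we find $I$ with $\sharp I\leq16d$ such that $\|y^t\chi_{I^c}\|_F\leq\kappa^3\rho$ for at least $2^{-36d}N$ indices $t$. For these indices the sets $I\cap G(y^t)$ are distinct, since equality for $s<t$ would give
\[
\|y^t\chi_{G(y^s)^c}\|_F\leq\|y^t\chi_{(I\cap G(y^t))^c}\|_F\leq\kappa^4\rho.
\]
Hence $N\leq2^{52d}$. Take such a sequence of maximal length and let $\mathcal{F}$ consist of the sets $G(y^t)$.
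\end{proof}

\section{The main results}

For $k,l\in\mathbb{N}$ define
\begin{align*}
A(k)&=\min_{\mathcal{F}}\ \sup_{a\in B_E^+}\ \min_{I\in\mathcal{F}}\|\sigma a\chi_{I^c}\|_F,\\
B(l)&=\sup_{a\in B_E^+}\min\Bigl\{\|(a_ie_{n_i}(T_i))_{i=1}^m\|_F:\ n_i\in\mathbb{N},\ \sum_{i=1}^m(n_i-1)\leq l-1\Bigr\}.
\end{align*}
Here $\mathcal{F}$ runs over the non-empty families of at most $2^{k-1}$ subsets of $\{1,\dots,m\}$, each with at most $k-1$ elements. Thus $A(k)$ is a coordinate version of Temlyakov's nonlinear Kolmogorov width \cite{Tem}, and depends on the blocks only through their norms. Both sequences are non-increasing, and $B(1)\leq A(1)=\|T\|$.

\begin{theorem}
\label{main}For arbitrary lattices $E,F$, arbitrary bounded linear maps $T_1,\dots,T_m$ between $r$-Banach spaces, and all $n\in\mathbb{N}$,
\begin{equation}
e_n\bigl(T:E(X_i)\to F(Y_i)\bigr)\asymp\min_{k+l=n+1}\bigl(A(k)+B(l)\bigr),\label{formula}
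\end{equation}
with constants depending on $r$ only. More generally, suppose that $b\in\mathbb{N}$, $c\geq1$ and
\begin{equation}
A'(1)\leq cA(1),\quad A(bk)\leq cA'(k),\quad A'(bk)\leq cA(k)\qquad(k\in\mathbb{N}).\label{comp}
\end{equation}
Then (\ref{formula}) holds with $A'$ in place of $A$ and constants depending on $r,b,c$ only.
\end{theorem}

\begin{proof}
We prove the general statement, and may suppose that $T\neq0$.

\emph{Upper estimate.} Let $k+l=n+1$, $t>\max(A(bk),B(l))$ and $u=bk-1$. The definition of $A(bk)$ gives $\gamma(u,t)\geq2^{-u}$. With $N=\lceil\log(2b)\rceil$, repeated use of Lemma \ref{family} (i) yields $\gamma(u,\kappa^Nt)\geq2^{-k/2}$.

Let $P$ be a finite subset of $B_{E(X_i)}$ with $\sharp P>2^n$, and write $a(x)=(\|x_i\|)_i$. There is $I$ with $\sharp I\leq u$ such that $\|\sigma a(x)\chi_{I^c}\|_F\leq\kappa^Nt$ for at least $2^{-k/2}\sharp P$ points $x\in P$. By Lemma \ref{boxes} with $\eta=1/(2b)$, more than $2^{n-k}=2^{l-1}$ of these points satisfy $a(x)\chi_I\leq a'$ for one and the same $a'\in CB_E^+$. Choose $n_i$ with $\sum_i(n_i-1)\leq l-1$ and $\|(a_i'e_{n_i}(T_i))_i\|_F<Ct$. Taking products of coverings, we cover $\prod_ia_i'T_i(B_{X_i})$ by $2^{l-1}$ balls of radius $Ct$. So for two distinct points $x,x'$ among those selected, $T(x\chi_I)$ and $T(x'\chi_I)$ lie in the same ball, and
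\[
\|Tx-Tx'\|\leq C't,\qquad C'=\kappa^2\max(C,\kappa^N).
\]
Hence $H(T,C't)\leq n$ and $e_{n+1}(T)\leq C't$. By Lemma \ref{convex} and (\ref{comp}), $e_n(T)\lesssim A'(k)+B(l)$.

\emph{Lower estimate.} If $n\leq b$, then $A'(1)+B(n)\lesssim\|T\|\lesssim e_n(T)$ by Lemma \ref{convex}. Let $n>b$ and $t>e_{n-b}(T)$. Put $N=53b+56$, $\varepsilon=\kappa^{4N+1}t$ and $d=d(T,\varepsilon)$. By Lemma \ref{local} (iii) and (\ref{pack}),
\begin{equation}
H(T,\varepsilon)+(53b+56)d\leq H(T,\kappa t)\leq n-b-1.\label{absorb}
\end{equation}
In particular $d$ is finite. Let $j=\lceil52d\rceil+1$; as $d=0$ or $d\geq1$, we have $j\leq53d+1$. Put $k=bj$ and $l=n+1-k$. Lemma \ref{family} (ii) gives $A'(k)\leq cA(j)\leq c\kappa^9\varepsilon$. By (\ref{absorb}), $l-1\geq H(T,\varepsilon)+56d$, so Lemma \ref{key} gives $B(l)\leq\kappa^5\varepsilon$. The minimum in question is therefore bounded by a constant multiple of $e_{n-b}(T)$, and $e_{n-b}(T)\lesssim e_n(T)$ by Lemma \ref{convex}.
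\end{proof}

For symmetric lattices the blocks may be arranged so that their norms decrease. One family, independent of $E$, $F$ and $\sigma$, then suffices:
\[
\mathcal{F}_k=\Bigl\{I\subset\{1,\dots,m\}:\sum_{i\in I,\ i\geq k}\log(2i/k)\leq k\Bigr\}.
\]

\begin{theorem}
\label{sym}If $E,F$ are symmetric and $\sigma_1\geq\dots\geq\sigma_m$, then (\ref{formula}) holds with $A(k)$ replaced by
\[
A^*(k)=\sup_{a\in B_E^+}\min_{I\in\mathcal{F}_k}\|\sigma a\chi_{I^c}\|_F.
\]
\end{theorem}

\begin{proof}
Clearly $A^*(1)\leq A(1)$. By Theorem \ref{main} it suffices to show that, for an absolute constant $b\geq4$,
\begin{equation}
A(4k)\leq A^*(k),\qquad A^*(bk)\leq\kappa A(k).\label{star}
\end{equation}
The first inequality holds because members of $\mathcal{F}_k$ have at most $2k-1$ elements and
\[
\sharp\mathcal{F}_k\leq4^k\sum_I\prod_{i\in I,\ i\geq k}\frac{k^2}{4i^2}\leq2^{3k-1}\prod_{i\geq k}\Bigl(1+\frac{k^2}{4i^2}\Bigr)\leq2^{3k-1}\exp\frac{k+1}{4}\leq2^{4k-1}.
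\]

For the second, fix $a\in B_E^+$ and a family $\mathcal{F}$ attaining $A(k)$. Let $\Delta_s=\{i\leq m:2^sk<i\leq2^{s+1}k\}$. Below $s$ runs over the integers $s\geq7$ with $\Delta_s\neq\emptyset$; for these, $\sharp\Delta_{s-1}=2^{s-1}k$. List $\Delta_s$ as $i(s,1),i(s,2),\dots$ in non-increasing order of $\sigma_ia_i$, and put $m_s=\min(\sharp\Delta_s,2^{s-1}k)$. Choose distinct points $\pi(s,1),\dots,\pi(s,m_s)$ of $\Delta_{s-1}$ uniformly at random, independently for different $s$. Let $\tilde a$ have the entry $a_{i(s,v)}$ at $\pi(s,v)$, and zeros elsewhere. By symmetry $\tilde a\in B_E^+$.

For $I\in\mathcal{F}$ let $v_s=v_s(I)$ be the largest $v\in\{0,\dots,m_s\}$ such that at least $v/2$ of $\pi(s,1),\dots,\pi(s,v)$ lie in $I$. As $\sharp I<k$, we have $v_s<2k$ and $\mathbb{P}(v_s=v)\leq2^v(2^{1-s})^{v/2}$. Therefore
\[
\mathbb{E}\,2^{\sum_ssv_s/4}\leq\prod_{s=7}^\infty\bigl(1-2^{-(s-6)/4}\bigr)^{-1}=C_0<\infty.
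\]
Fix an integer $b>\max(2^7,4+4\log C_0)$. Since $\sharp\mathcal{F}\leq2^{k-1}$, Markov's inequality provides a choice of $\pi$ with $\sum_ssv_s(I)\leq4(k+\log C_0)\leq bk$ for all $I\in\mathcal{F}$. For this choice take $I\in\mathcal{F}$ with $\|\sigma\tilde a\chi_{I^c}\|_F\leq A(k)$, and put
\[
J=\{i:i\leq\min(m,2^7k)\}\cup\{i(s,v):1\leq v\leq v_s(I)\}.
\]
As $\log(2i/(bk))\leq s$ on $\Delta_s$, we have $J\in\mathcal{F}_{bk}$.

Let $v_s<v\leq\sharp\Delta_s$ and $v'=\min(v,m_s)$. Then $v'\geq v/2$, and $v'>v_s$ because $v'$ is either $v$ or $2^{s-1}k$. So more than $v/4$ of $\pi(s,1),\dots,\pi(s,v')$ lie outside $I$. Since $\sigma$ is non-increasing, $\sigma_{i(s,v)}a_{i(s,v)}$ is therefore at most the $\lceil v/4\rceil$th largest entry of $\sigma\tilde a$ on $\Delta_{s-1}\setminus I$. Splitting according to the residue of $v$ modulo $4$, we write $\sigma a\chi_{J^c}$ as a sum of four vectors, each dominated by a permutation of $\sigma\tilde a\chi_{I^c}$. Hence $\|\sigma a\chi_{J^c}\|_F\leq\kappa A(k)$.
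\end{proof}

We now return to the setting of Theorem \ref{EN}. The preceding results apply with $r$ replaced by $\min(r,p,q)$.

\begin{theorem}
\label{pq}Let $0<p,q\leq\infty$, $\alpha=1/p-1/q$ and $m,n\in\mathbb{N}$. Let $T:\ell_p^m(X_i)\to\ell_q^m(Y_i)$ have arbitrary blocks, numbered so that $\|T_1\|\geq\dots\geq\|T_m\|$.

\noindent(i) If $p<q$, then
\[
e_n(T)\asymp\min_{k+l=n+1}\bigl(U(k)+W(l)\bigr),
\]
where $U(k)=0$ for $k>m$, and
\begin{align*}
U(k)&=\max_{k\leq j\leq m}\|T_j\|\min\Bigl(1,\frac{\log(2j/k)}{k}\Bigr)^\alpha\qquad(k\leq m),\\
W(l)&=\max\Bigl\{\Bigl(\sum_{i\in I}e_{n_i}(T_i)^{-1/\alpha}\Bigr)^{-\alpha}:\ I\subset\{1,\dots,m\},\ n_i\in\mathbb{N},\ \sum_{i\in I}n_i=l\Bigr\}.
\end{align*}
(The expression in $W(l)$ is $0$ if $T_i=0$ for some $i\in I$.)

\noindent(ii) If $q\leq p$ and $1/s=1/q-1/p$, then
\[
e_n(T)\asymp V(n):=\min\Bigl\{\|(e_{n_i}(T_i))_{i=1}^m\|_{\ell_s}:\ n_i\in\mathbb{N},\ \sum_{i=1}^m(n_i-1)\leq n-1\Bigr\}.
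\]
The constants depend on $p$, $q$ and $r$ only.
\end{theorem}

\begin{proof}
We may discard zero blocks. Let $f_i$ be the function given by Lemma \ref{convex} for $T_i$.

(i) We first compare $U$ with $A^*$. Given $a\in B_E^+$, let $I=\{i:a_i^{p\alpha}\sigma_i>U(k)\}$. If $i\in I$ and $i\geq k$, the definition of $U(k)$ forces $\log(2i/k)<ka_i^p$. Thus $I\in\mathcal{F}_k$. Outside $I$ we have $\sigma_ia_i\leq U(k)a_i^{p/q}$, and so $A^*(k)\leq U(k)$.

Next let $4k\leq j\leq m$ and $v=\lceil2k/\log(j/k)\rceil\leq k$. Let $a$ equal $v^{-1/p}$ on $\{j-v+1,\dots,j\}$ and vanish elsewhere. These indices exceed $j/2$, so a member of $\mathcal{F}_k$ contains at most $k/\log(j/k)\leq v/2$ of them. Hence $A^*(k)\geq2^{-1/q}\sigma_jv^{-\alpha}$, which gives $U(4k)\lesssim A^*(k)$. In view of (\ref{star}) and $U(1)=A(1)$, the sequence $U$ satisfies (\ref{comp}).

It remains to prove that $B(l)\asymp W(l)$. Note that $W(l)$ is unchanged if the constraint is relaxed to $\sum_{i\in I}n_i\geq l$. Let $t>W(l)$ and $a\in B_E^+$, and let $\nu_i$ be the number of $\nu\in\{1,\dots,l\}$ with $a_i^{p\alpha}e_\nu(T_i)\geq t$. Then
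\[
\sum_{i:\,\nu_i\geq1}e_{\nu_i}(T_i)^{-1/\alpha}\leq t^{-1/\alpha}\sum_ia_i^p\leq t^{-1/\alpha}.
\]
Since $t>W(l)$, this implies $\sum_i\nu_i\leq l-1$. Moreover $a_ie_{\nu_i+1}(T_i)\leq ta_i^{p/q}$ for all $i$. Hence $B(l)\leq W(l)$.

Conversely, let $I$ and $(n_i)_{i\in I}$ attain $W(l)$. The function $f_i(x)-x/l$ is convex and strictly decreasing, so at $n_i+1$ it has a supporting line of slope $-1/\lambda_i$ with $0<\lambda_i<\infty$. As $n_i\leq l$, Lemma \ref{convex} gives
\begin{equation}
e_\nu(T_i)\gtrsim e_{n_i}(T_i)\,2^{(n_i+1-\nu)/\lambda_i}\qquad(\nu\in\mathbb{N}).\label{tangent}
\end{equation}
Put $\theta_i=\lambda_i/\sum_{j\in I}\lambda_j$, and let $a_i=\theta_i^{1/p}$ on $I$ and $a_i=0$ elsewhere. Suppose that $\nu_i\in\mathbb{N}$ and $\sum_i(\nu_i-1)\leq l-1$. Then $\sum_{i\in I}(n_i+1-\nu_i)\geq0$. By (\ref{tangent}) and two applications of the weighted arithmetic--geometric mean inequality,
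\[
\|(a_ie_{\nu_i}(T_i))_i\|_{\ell_q}\geq\prod_{i\in I}\bigl(\theta_i^\alpha e_{\nu_i}(T_i)\bigr)^{\theta_i}\gtrsim\prod_{i\in I}\bigl(\theta_i^\alpha e_{n_i}(T_i)\bigr)^{\theta_i}\geq W(l).
\]
Thus $B(l)\gtrsim W(l)$.

(ii) Let $(n_i)$ attain $V(n)$, and put $I=\{i:n_i\geq2\}$ and $k=\sharp I+1\leq n$. By H\"{o}lder's inequality and Lemma \ref{convex},
\[
A(k)\leq\|\sigma\chi_{I^c}\|_{\ell_s}\lesssim V(n),\qquad B(n+1-k)\leq\|(e_{n_i-\chi_I(i)}(T_i))_i\|_{\ell_s}\lesssim V(n).
\]
So Theorem \ref{main} gives $B(n)\lesssim e_n(T)\lesssim V(n)$. If $q=\infty$, then $p=\infty$ and $B(n)=V(n)$. Let $q<\infty$ and consider the continuous function $\Phi(u,x)=\sum_iu_i2^{qf_i(x_i)}$ on the product of the compact convex sets
\[
\{u\geq0:\|u\|_{\ell_{p/q}}\leq1\},\qquad\Bigl\{x:x_i\geq1,\ \sum_i(x_i-1)\leq n-1\Bigr\}.
\]
It is linear in $u$ and convex in $x$, so by the minimax theorem
\[
B(n)^q\geq\max_u\min_x\Phi=\min_x\max_u\Phi=\min_x\|(2^{f_i(x_i)})_i\|_{\ell_s}^q\gtrsim V(n)^q.
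\]
In the last step we used $2^{f_i(x_i)}\gtrsim e_{[x_i]}(T_i)$.
\end{proof}

Theorem \ref{pq} also holds for bounded operators with infinitely many blocks, with suprema for maxima and with the non-increasing rearrangement of $(\|T_j\|)$ in $U(k)$. Indeed, let $T^{(m)}$ consist of the first $m$ blocks. A finite $t$-separated set stays $t$-separated when truncated far enough out, so $e_n(T)\asymp\sup_me_n(T^{(m)})$ by (\ref{pack}). The quantities $U(k)$, $W(l)$ and $V(n)$ are the increasing limits of those for $T^{(m)}$; for $V(n)$, take a coordinatewise convergent subsequence of minimisers.

For equal blocks we recover the first part of Theorem \ref{EN} and obtain the sharp replacement for (\ref{gap}).

\begin{corollary}
\label{equal}In Theorem \ref{pq} let $T_i=T_0\neq0$ for all $i$. Write $e_k=e_k(T_0)$ and $e_0=\infty$.

\noindent(i) If $q\leq p$, then $e_n(T)\asymp m^{-\alpha}e_{\lceil n/m\rceil}$ for all $n$.

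\noindent(ii) If $p<q$ and $n\leq m$, then $e_n(T)\asymp U(n)+D(1,n)$.

\noindent(iii) If $p<q$ and $n>m$, then
\[
e_n(T)\asymp\max\ \min\bigl(j^{-\alpha}e_k,\ m^{-\alpha}e_h\bigr),
\]
the maximum being over the integers $1\leq j\leq m$ and $0\leq h\leq k\leq n$ with $jk+(m-j)h\geq n$.
\end{corollary}

\begin{proof}
(i) The choice $n_i=\lceil n/m\rceil$ gives the upper estimate. For any admissible $(n_i)$, with $f$ as in Lemma \ref{convex} for $T_0$,
\[
\|(e_{n_i})_i\|_{\ell_s}\geq m^{-\alpha}\prod_ie_{n_i}^{1/m}\geq m^{-\alpha}2^{f(1+(n-1)/m)}\gtrsim m^{-\alpha}e_{\lceil n/m\rceil}.
\]

Now let $p<q$. We show first that $e_n(T)\asymp U(n)+W(n)$. The lower estimate holds because $U$ and $W$ are non-increasing. For the upper one, note that $W(l)\lesssim W(l+\min(l,m))$: if the optimal set $I$ has at most $m/2$ elements, use every $n_i$ twice, and otherwise increase every $n_i$ by $2$. For $n\leq m$ take $k=\lceil n/2\rceil$ in Theorem \ref{pq}, noting that $U(k)\lesssim U(n)$. For $n\geq2m$ take $k=m+1$. For $m<n<2m$ use $e_n(T)\leq e_m(T)$ and $U(m)\lesssim W(m)\lesssim W(2m)$.

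(ii) Since $e_{n_i}^{-1/\alpha}\geq(n_i/n)D(1,n)^{-1/\alpha}$, we have $W(n)\leq D(1,n)$. Taking $\lceil n/k\rceil\leq m$ of the $n_i$ equal to $k$ shows that $W(n)\geq2^{-\alpha}D(1,n)$.

(iii) Here $U(n)=0$. Let $M$ be the maximum in the statement. Take $j$ of the $n_i$ equal to $k$ and, if $h>0$, the other $m-j$ equal to $h$. This shows that $W(n)\geq2^{-\alpha}M$.

Conversely, let $h\in\{0,\dots,n\}$ be maximal with $e_h\geq m^\alpha W(n)$. If $mh\geq n$, then $j=m$, $k=h$ gives $M\geq W(n)$. Otherwise let $(n_i)_{i\in I}$ attain $W(n)$ and put $w_i=(W(n)/e_{n_i})^{1/\alpha}$. As $\sum_{i\in I}w_i=1$ and $\sum_{i\in I}(n_i-h)\geq n-mh$, there is $i$ with $n_i-h\geq w_i(n-mh)>0$. The maximality of $h$ gives $1/w_i<m$. So $k=n_i$ and $j=\lceil1/w_i\rceil$ are admissible, and $M\geq2^{-\alpha}W(n)$.
\end{proof}

\begin{corollary}
\label{diag}Let $\sigma_1\geq\sigma_2\geq\dots\geq0$, and suppose that $D_\sigma x=(\sigma_ix_i)_i$ is bounded from real $\ell_p$ to real $\ell_q$. Put $g(n,j)=(2^{-n}\sigma_1\cdots\sigma_j)^{1/j}$. If $p<q$, then
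\[
e_n(D_\sigma)\asymp\min_{k+l=n+1}\Bigl(\sup_{j\geq k}\sigma_j\min\Bigl(1,\frac{\log(2j/k)}{k}\Bigr)^\alpha+\sup_{j\geq1}j^{-\alpha}g(l,j)\Bigr).
\]
If $q\leq p$, then
\[
e_n(D_\sigma)\asymp\|(\min(\sigma_i,t_n))_i\|_{\ell_s},\qquad t_n=\sup_{j\geq1}g(n,j).
\]
Here $\alpha$ and $s$ are as in Theorem \ref{pq}, and the constants depend on $p$ and $q$ only.
\end{corollary}

\begin{proof}
By truncation it suffices to treat finitely many positive $\sigma_i$. The blocks satisfy $e_k(T_i)=2^{1-k}\sigma_i$.

Let $p<q$. The arithmetic--geometric mean inequality, applied with $j=\sharp I$, gives $W(l)\leq2\max_jj^{-\alpha}g(l,j)$. Conversely, fix $j$ and let $t=g(l,j)$, $I=\{i\leq j:\sigma_i>t\}$ and $n_i=\lceil\log(\sigma_i/t)\rceil$. Then $\sum_{i\in I}n_i\geq l$ and $e_{n_i}(T_i)\geq t$, so $W(l)\geq j^{-\alpha}t$.

Let $q\leq p$, $t=t_n$ and $\nu_i=\max(0,\log(\sigma_i/t))$. By the definition of $t_n$ we have $\sum_i\nu_i=n$. The choice $n_i=1+[\nu_i]$ gives $V(n+1)\leq2\|(\min(\sigma_i,t))_i\|_{\ell_s}$. For $s<\infty$ and $x\geq0$, convexity yields
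\[
(2^{-x}\sigma_i)^s\geq\min(\sigma_i,t)^s-(x-\nu_i)\,t^ss\ln2.
\]
Summing with $x=n_i-1$ for any admissible $(n_i)$ gives $V(n+1)\geq\|(\min(\sigma_i,t))_i\|_{\ell_s}$. The case $s=\infty$ follows by letting $s\to\infty$. Finally, $e_n(D_\sigma)\asymp e_{n+1}(D_\sigma)$.
\end{proof}

We finish by showing that (\ref{gap}) is false with $c_3=c_4=c$, whatever the value of $c>0$. If $T_0$ is the identity of $\mathbb{R}$, $m>c$ is fixed and $n\to\infty$, then $e_n(T)$ is of order $2^{-n/m}$ while $D(cn/m,n)$ is of order $2^{-cn/m}$. So only $c=1$ is possible. Now let $m\geq2$, $N=m\lceil\alpha\log m\rceil$ and $n=mN$, and let $T_0$ be the operator on $\ell_\infty^N$ with diagonal $(2^N,1,\dots,1)$. By Corollary \ref{diag}, $e_k(T_0)\asymp2^{N-k}$ for $k\leq N$ and $e_k(T_0)\asymp2^{-k/N}$ for $k\geq N$. Hence $D(n/m,n)\asymp m^{-\alpha}$. On the other hand, Corollary \ref{equal} (iii) with $j=1$, $k=2N$ and $h=N-N/m$ gives $e_n(T)\gtrsim1$.

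\end{document}
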